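\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\labelenumi}{\alph{enumi})}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\et}{{\mathrm{et}}}
\newcommand{\ar}{{\mathrm{ar}}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\rem}{\medskip\noindent{\it Remark. }}

\title{Arithmetic homology and a weak Lefschetz theorem\\ for zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Geisser's comparison between higher Chow groups of
zero-cycles and arithmetic homology over finite fields. Instead of invoking
Kato's conjecture, we prove a weak Lefschetz theorem for higher Chow groups
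and the bijectivity of the cycle map together, by one induction on the
dimension.
\end{abstract}

\section{Introduction}

Over a finite field $\F_q$, Bloch's complex $\Z^c(0)$ of zero-cycles gives
rise to two integral homology theories. Its global sections on a scheme $X$
compute the higher Chow groups $CH_0(X,i)$. Taking etale hypercohomology of
$\bar X=X\times_{\F_q}\bar\F_q$, followed by cohomology of the Weil group
$G$, one arrives at Geisser's arithmetic homology
$$H_i^c(X_\ar,\Z)=H^{1-i}R\Gamma_GR\Gamma(\bar X_\et,\Z^c(0)).$$
In this note we give a new proof of the main theorem of \cite{geisser}, which
says when the two theories agree.

\begin{theorem}\label{main}
Suppose that $X$ is smooth and proper over $\F_q$, and that resolution of
singularities holds in dimensions at most $\dim X$. These conditions are
equivalent:
\begin{enumerate}
\item For every $i>0$, the group $CH_0(X,i)$ is torsion.
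\item For every $i\geq 0$, the groups $CH_0(X,i)$ and $H_{i+1}^c(X_\ar,\Z)$
are finitely generated and isomorphic.
\item For every $i\geq0$, there is an exact sequence
$$0\to CH_0(\bar X,i+1)_G\to CH_0(X,i)\to CH_0(\bar X,i)^G\to 0.$$
\end{enumerate}
\end{theorem}

The Beilinson-Lichtenbaum conjecture, a further hypothesis in \cite{geisser},
is now a theorem, and we use it as such.

We also prove the companion result for arbitrary schemes. It involves the
integral Kato homology $H_i^K(X,\Z)$, which is the homology of the complex
\begin{equation}\label{katocomplex}
\cdots\to\bigoplus_{x\in X_{(s)}}K_s^M(k(x)\otimes_{\F_q}\bar\F_q)_G\to\cdots
\to\bigoplus_{x\in X_{(0)}}\Z .
\end{equation}
Here $X_{(s)}$ is the set of points of dimension $s$, and the differentials
come from localization for higher Chow groups.

\begin{theorem}\label{second}
Under resolution of singularities, these conditions are equivalent:
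\begin{enumerate}
\item Condition a) of Theorem \ref{main} holds for all smooth and proper
schemes over $\F_q$.
\item For connected, smooth and proper $X$, the group $H_i^K(X,\Z)$ is $\Z$
for $i=0$ and zero for $i>0$; and for arbitrary $X$ there is an exact
sequence of finitely generated groups
$$\cdots\to CH_0(X,i)\to H_{i+1}^c(X_\ar,\Z)\to H_{i+1}^K(X,\Z)\to
CH_0(X,i-1)\to\cdots.$$
\end{enumerate}
\end{theorem}

The difficult input in \cite{geisser} is Kato's conjecture \cite{kato} with
$\Q/\Z$-coefficients. Under resolution of singularities it was proved by
Jannsen \cite{jannsen}, using weight complexes, and by Jannsen and Saito
\cite{js}, using a study of the higher pages of the niveau spectral sequence.
Kerz and Saito \cite{ks} proved the prime to $p$-part unconditionally, using
configuration complexes and a pull-back on Kato homology. These proofs
compare the Kato homology of the complement of a normal crossing divisor with
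a combinatorial complex built from the strata of the divisor.

Our observation is that on higher Chow groups this comparison becomes a
vanishing statement, which can serve directly as the induction hypothesis.
Call $(X,Y)$ an {\it ample pair} if $X$ is connected, smooth and projective,
and $Y$ is a simple normal crossing divisor with an ample irreducible
component.

\begin{theorem}\label{lefschetz}
Suppose that resolution of singularities holds in dimensions at most $d$.
\begin{enumerate}
\item If $X$ is smooth and proper of dimension at most $d$, then the cycle map
$$\rho:CH_0(X,i,\Q/\Z)\to H_i(X_\et,\Z^c(0)\otimes\Q/\Z)$$
is bijective for $i\geq0$, and both groups are finite for $i>0$.
\item If $(X,Y)$ is an ample pair of dimension $d$, then
$CH_0(X-Y,i,\Q/\Z)=0$ for $i<d$.
\end{enumerate}
\end{theorem}

Both statements can be extracted from the work just cited; what is new is the
proof. It needs no Kato complex, niveau spectral sequence, weight complex or
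configuration complex. Unlike the earlier proofs it uses the
Beilinson-Lichtenbaum theorem from the start, but Theorems \ref{main} and
\ref{second} were based on that theorem in any case. They follow from Theorem
\ref{lefschetz} by taking kernel and cokernel of $1-\varphi$ on Bloch's
complex of $\bar X$. In particular, we do not need the class field theory,
the results on Weil-etale cohomology, or the results on Parshin's conjecture
which are quoted in \cite{geisser}.

Several ideas are borrowed. Ample pairs, the etale vanishing of Lemma
\ref{etale}b), and the removal of one boundary component at a time come from
\cite{jannsen,js,ks}; see also the work of Saito and Sato \cite{ss} over
discrete valuation rings. Pulling a class back to a better model and pushing
it forward again is the strategy of \cite{ks}. The two-term model for
arithmetic homology is noted in \cite{geisser}, and our complex of
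coinvariants is the Borel-Moore analog of the Kato-Suslin complex of
\cite{suslinhom}.

\medskip
{\it Notation:} Schemes are separated and of finite type over $\F_q$ unless
stated otherwise, $p$ is the characteristic, and $\varphi$ is the Frobenius
automorphism generating $G$. We write $A_\Q$ for $A\otimes\Q$. Resolution of
singularities in dimensions at most $d$ has the usual logarithmic meaning: for
$X$ integral and proper of dimension at most $d$, and $V\subseteq X$ dense and
open, there is a birational morphism $f:X'\to X$ with $X'$ smooth and
projective, such that $X'-f^{-1}V$ lies in a simple normal crossing divisor.
The variant $({\rm RS})_d$ of \cite{js} is treated at the end of Section 4.

\section{Higher Chow groups}

Let $C(X)=z_0(X,*)$ be Bloch's complex \cite{bloch}. Its term of degree $i$ is
free on the $i$-dimensional subvarieties of $X\times\Delta^i$ which meet the
faces properly, and $CH_0(X,i,A)=H_i(C(X)\otimes A)$. It is covariant for
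proper maps. For a morphism $f:X'\to X$ of smooth schemes of the same pure
dimension, let $C_f(X)\subseteq C(X)$ be generated by the subvarieties whose
inverse image meets every face in the expected dimension. We use the following
general results. Parts a) and b) hold over any field.

\begin{theorem}\label{facts}
a) (Localization \cite{blochloc,levineloc}) For $Z\subseteq X$ closed, the map
$C(X)/C(Z)\to C(X-Z)$ is a quasi-isomorphism.

b) (Moving lemma \cite[Part I, II.3.5]{levine}, \cite[Lecture 17]{mvw}) If $X$
is affine, then $C_f(X)\to C(X)$ is a quasi-isomorphism.

c) (Beilinson-Lichtenbaum \cite{voevodsky,glp,gl}) If $X$ is smooth of pure
dimension $d$, then for every $m\geq1$ the map
$CH_0(X,i,\Z/m)\to H_i(X_\et,\Z^c(0)/m)$ is bijective for $i\geq d$ and
injective for $i=d-1$.

d) (Descent and duality over $\bar\F_q$ \cite{duality}) The map
$C(\bar X)\to R\Gamma(\bar X_\et,\Z^c(0))$ is a quasi-isomorphism. For every
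$m\geq 1$, the groups $CH_0(\bar X,i,\Z/m)$ and $H^i_c(\bar X_\et,\Z/m)$ are
finite and naturally dual to each other.
\end{theorem}

\section{Arithmetic homology}

The group $G$ permutes the generators of $C(\bar X)$ with finite orbits, and
the orbits correspond to the generators of $C(X)$. Setting $K(X)=C(\bar X)_G$,
we get an exact sequence of complexes of free abelian groups
$$0\to C(X)\to C(\bar X)\xrightarrow{1-\varphi}C(\bar X)\to K(X)\to0.$$
Let $W(X)=\operatorname{cone}(1-\varphi)[-1]$, and let $\rho:C(X)\to W(X)$ be
the inclusion of the kernel. By Theorem \ref{facts}d), we have
$H_iW(X)=H^c_{i+1}(X_\ar,\Z)$. The cone of $\rho$ is quasi-isomorphic to
$K(X)[-1]$, so there are exact sequences
\begin{gather}
\cdots\to H_{i+2}K(X)\to CH_0(X,i)\xrightarrow{\rho}H_{i+1}^c(X_\ar,\Z)\to
H_{i+1}K(X)\to\cdots,\label{long}\\
0\to CH_0(\bar X,i+1)_G\to H_{i+1}^c(X_\ar,\Z)\to CH_0(\bar X,i)^G\to0,
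\label{short}
\end{gather}
and similarly with $\Q/\Z$-coefficients. The complexes $W$ and $K$ inherit
proper push-forward and localization from $C$, compatibly with $\rho$.

As the orbits are finite, $C(\bar X)_\Q$ is the direct sum of $C(X)_\Q$ and a
subcomplex on which $1-\varphi$ is bijective. Therefore
\begin{equation}\label{rational}
H_iK(X)_\Q\cong CH_0(X,i)_\Q\cong (CH_0(\bar X,i)^G)_\Q\cong
(CH_0(\bar X,i)_G)_\Q .
\end{equation}

For torsion coefficients we abbreviate
$$M_i(X)=CH_0(X,i,\Q/\Z),\qquad E_i(X)=H_i(W(X)\otimes\Q/\Z),$$
so that \eqref{short} becomes
\begin{equation}\label{shorttor}
0\to M_{i+1}(\bar X)_G\to E_i(X)\to M_i(\bar X)^G\to0.
\end{equation}
The groups $G$ and $\operatorname{Gal}(\bar\F_q/\F_q)$ have the same cohomology
on discrete torsion Galois modules. Hence, for smooth $X$, the
Hochschild-Serre spectral sequence identifies $\rho:M_i(X)\to E_i(X)$ with the
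cycle map of Theorem \ref{lefschetz}, and Theorem \ref{facts}c) applies to it.

\begin{lemma}\label{pullback}
A morphism $f:X'\to X$ of connected smooth schemes of the same dimension
induces maps $f^*$ on the terms of \eqref{shorttor} and on $M_i$, compatible
with \eqref{shorttor}, with $\rho$, and with restriction to open subschemes of
$X$. If $f$ is proper and generically finite, then $f_*f^*=\deg f$.
\end{lemma}

\begin{proof}
Pull-back of cycles gives maps $C_f(V)\to C(f^{-1}V)$, natural in the open
subscheme $V\subseteq X$ and compatible with base change to $\bar\F_q$ and
with $\varphi$. For affine $V$ the source is quasi-isomorphic to $C(V)$, over
both fields. Since $C$ has Zariski descent by localization, taking Zariski
hypercohomology on $X$ defines $f^*$. The identity $f_*f^*=\deg f$ already
holds on $C_f$, by the projection formula \cite[Prop.~8.1.1(c)]{fulton}.
\end{proof}

\section{The weak Lefschetz theorem}

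\subsection{Etale homology}

Call a $G$-module {\it negligible} if it is killed by $P(\varphi)$ for some
$P\in\Z[T]$ with $P(1)\neq0$. This property passes to submodules, quotients
and extensions. The invariants and coinvariants of such a module are killed by
$P(1)$.

\begin{lemma}\label{etale}
Let $X$ be connected, smooth and projective of dimension $d$.

a) For $i>0$, the module $M_i(\bar X)$ is negligible and $E_i(X)$ is finite.

b) If $H$ is a connected smooth ample divisor on $X$, then $E_i(X-H)=0$ for
$i<d$.
\end{lemma}

\begin{proof}
a) By Theorem \ref{facts}d), $M_i(\bar X)$ is dual to
$\prod_lH^i(\bar X_\et,\Z_l)$, and each factor is a finitely generated
$\Z_l$-module. By Deligne \cite{deligne}, the characteristic polynomial $P$ of
the geometric Frobenius on $H^i(\bar X_\et,\Q_l)$, $l\neq p$, lies in $\Z[T]$,
is independent of $l$, and has roots of absolute value $q^{i/2}$. It is also
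the characteristic polynomial on rational crystalline cohomology \cite{km},
which contains $H^i(\bar X_\et,\Q_p)$ \cite[II.5]{illusie}. By Gabber
\cite{gabber}, $H^i(\bar X_\et,\Z_l)$ is torsion free for almost all $l$. Thus
a non-zero integer multiple of $P$ kills the product. Since $P(1)\neq0$, and
since negligibility is unchanged on replacing $\varphi$ by $\varphi^{-1}$, the
module $M_i(\bar X)$ is negligible. Its invariants and coinvariants have
finite exponent, hence are finite, and $E_i(X)$ is finite by \eqref{shorttor}.

b) Let $j:U=X-H\to X$ be the inclusion. Then $H^i_c(\bar U_\et,\Z/l)=0$ for
$i<d$ and every prime $l$. For $l\neq p$ this is the Poincar\'e dual of the
affine Lefschetz theorem. For $l=p$ it follows from the Artin-Schreier
sequence
$$0\to j_!\Z/p\to{\mathcal O}(-nH)\xrightarrow{1-F}{\mathcal O}(-nH)\to0,$$
because $H^i(\bar X,{\mathcal O}(-nH))=0$ for $i<d$ and large $n$. By
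devissage and duality, $CH_0(\bar U,i,\Z/m)=0$ for $i<d$ and all $m$. Hence
$M_i(\bar U)=0$ for $i<d$, and $M_d(\bar U)$ is divisible.

By \eqref{shorttor} it remains to show that the divisible group
$M_d(\bar U)_G$ vanishes, and for this it suffices that $M_d(\bar U)$ be
negligible. Consider the exact sequence
$$M_d(\bar X)\to M_d(\bar U)\to
\ker\big(M_{d-1}(\bar H)\to M_{d-1}(\bar X)\big).$$
The left term is negligible by a), and so is the right term if $d\geq2$. If
$d=1$, then $H$ is a closed point, of degree $n$ say, and $\varphi$ permutes
the factors of $M_0(\bar H)=(\Q/\Z)^n$ cyclically. The kernel consists of
elements with sum zero, so it is killed by $1+\varphi+\cdots+\varphi^{n-1}$.
\end{proof}

\subsection{The induction}

Any simple normal crossing divisor $Y$ on a connected smooth projective scheme
$X$ of positive dimension can be enlarged to an ample pair $(X,Y\cup H)$. On a
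curve, take for $H$ a closed point outside $Y$. In higher dimension, Poonen's
Bertini theorem \cite[Thm.~1.3]{poonen} gives a smooth hypersurface section
$H$ transversal to all strata of $Y$, and $H$ is connected because it is
ample.

\begin{proof}[Proof of Theorem \ref{lefschetz}]
We may take $X$ connected, and we prove a) and b) together by induction on
$d=\dim X$. For $d=0$, part a) follows from Theorem \ref{facts}c) and Lemma
\ref{etale}a), and b) is empty. Let $d\geq1$.

\smallskip
{\it Step 1.} Let $(X,Y)$ be an ample pair of dimension $d$, with components
$H,Y_1,\dots,Y_r$ and $H$ ample. We claim that both maps
\begin{equation}\label{two}
E_i(H)\to E_i(X),\qquad M_i(X-H)\to M_i(X-Y)
\end{equation}
are injective for $i\leq d-2$ and surjective for $i\leq d-1$.

For the first map this is Lemma \ref{etale}b) and localization. For the
second, remove the $Y_j$ one at a time. The closed subscheme removed at stage
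$j$ is $Z_j=Y_j-(H\cup Y_1\cup\dots\cup Y_{j-1})$, and by localization it
suffices to show that $M_i(Z_j)=0$ for $i\leq d-2$. This is trivial if $d=1$.
If $d\geq2$, then $Z_j$ comes from an ample pair of dimension $d-1$, because
$H\cap Y_j$ is smooth and ample on $Y_j$, and is either connected or a set of
points on a curve. So b) in dimension $d-1$ applies.

\smallskip
{\it Step 2: $\rho$ is injective for $X$ smooth and proper.} By Theorem
\ref{facts}c) we may assume $i\leq d-2$. Let $\alpha\in M_i(X)$ with
$\rho\alpha=0$. A cycle representing $\alpha$ lies over a closed subset of
dimension at most $i$, so $\alpha$ vanishes on a dense open subscheme $V$.
Choose a birational morphism $f:X'\to X$ and an ample pair $(X',Y)$ with
$X'-Y\subseteq f^{-1}V$, and let $H$ be an ample component of $Y$.

The class $f^*\alpha$ vanishes on $X'-Y$, hence on $X'-H$ by Step 1. It is
therefore the image of some $\beta\in M_i(H)$. Now $\rho\beta\in E_i(H)$ maps
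to $\rho f^*\alpha=0$ in $E_i(X')$, so $\rho\beta=0$ by Step 1. By a) in
dimension $d-1$ we get $\beta=0$, and thus $\alpha=f_*f^*\alpha=0$.

\smallskip
{\it Step 3: surjectivity and finiteness.} Take any $f:X'\to X$ and $H$ as in
Step 2. As $f_*f^*=1$, the map $E_i(X')\to E_i(X)$ is surjective. So $E_i(X)$
is finite for $i>0$ by Lemma \ref{etale}a). For $0\leq i\leq d-1$, the
composition
$$M_i(H)\xrightarrow{\ \sim\ }E_i(H)\to E_i(X')\to E_i(X)$$
is surjective by Step 1, and it factors through $\rho:M_i(X)\to E_i(X)$. For
$i\geq d$, the map $\rho$ is surjective by Theorem \ref{facts}c). This proves
a).

\smallskip
{\it Step 4: proof of b).} By a) for $H$ and $X$, and by Step 1, the map
$M_i(H)\to M_i(X)$ is injective for $i\leq d-2$ and surjective for
$i\leq d-1$. Hence $M_i(X-H)=0$ for $i\leq d-1$. By Step 1 this group surjects
onto $M_i(X-Y)$.
\end{proof}

The following two remarks concern the hypothesis on singularities only.

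\rem For the $l$-primary part with $l\neq p$, it is enough in Steps 2 and 3
that $f$ be generically finite of degree prime to $l$. Such an $f$ exists by
Gabber's theorem \cite[Thm.~2.1]{it}. So the same argument proves the
$l$-primary part of Theorem \ref{lefschetz} unconditionally, which is the case
covered by \cite{ks}.

\rem Condition $({\rm RS})_d$ of \cite{js} provides, in dimensions at most
$d$, resolutions of integral proper schemes, and smooth projective
compactifications with simple normal crossing boundary of smooth affine
schemes. This also suffices. In Steps 2 and 3, take $V$ affine and let $X'$ be
such a compactification of $V$. Let $\Gamma\subseteq X\times X'$ be the
closure of the diagonal of $V$, with resolution $(f,g):T\to X\times X'$. The
correspondence $\Delta_X-\Gamma^t\circ\Gamma$ vanishes on $X\times V$. Hence
it is a combination $\sum n_j\Gamma_j$ of subvarieties whose second
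projections have dimension less than $d$. Let $h_j:D_j\to X$ resolve these
projections, and let $(f_j,g_j):T_j\to X\times D_j$ resolve the strict
transforms of the $\Gamma_j$. The operator
$$\theta=f_*g^*g_*f^*+\sum n_j\,h_{j*}g_{j*}f_j^*$$
commutes with $\rho$. Since Chow correspondences act on the higher Chow groups
of smooth proper schemes, $\theta$ is the identity on $M_i(X)$ and
$M_i(\bar X)$, hence bijective on $E_i(X)$ by \eqref{shorttor}. It factors
through $X'$ and the $D_j$, so surjectivity of $\rho$ and finiteness pass from
these schemes to $X$. For $\alpha$ as in Step 2, the classes
$g_{j*}f_j^*\alpha$ vanish by induction. The class $g_*f^*\alpha$ lies in
$\ker\rho$ and vanishes on $V\subseteq X'$, so it is zero by the argument of
Step 2. Thus $\alpha=\theta\alpha=0$.

\section{Finite generation}

\begin{proposition}\label{smoothproper}
Let $X$ be connected, smooth and proper, and assume resolution of
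singularities in dimensions at most $\dim X$.

a) The torsion subgroup of every $CH_0(X,i)$ is finite, and $CH_0(X)$ is
finitely generated of rank one.

b) We have $H_iK(X)\cong CH_0(X,i)_\Q$ for $i>0$, and $H_0K(X)\cong\Z$.
\end{proposition}

\begin{proof}
a) The torsion subgroup of $CH_0(X,i)$ is a quotient of $M_{i+1}(X)$, which is
finite by Theorem \ref{lefschetz}. Zero-cycles of degree zero are torsion in
$CH_0(X)$. Indeed, any two closed points lie on an irreducible curve, and the
normalization of this curve has finite $\operatorname{Pic}^0$.

b) Theorem \ref{lefschetz} and the sequence \eqref{long} with
$\Q/\Z$-coefficients give $H_i(K(X)\otimes\Q/\Z)=0$ for $i>0$. So
$H_iK(X)\to H_iK(X)_\Q$ is bijective for $i>0$ and injective for $i=0$. The
first claim follows from \eqref{rational}. The group
$H_0K(X)=CH_0(\bar X)_G$ is torsion free of rank one, and the degree maps it
onto $\Z$, hence isomorphically.
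\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We can assume that $X$ is connected.

a) $\Rightarrow$ b): By Proposition \ref{smoothproper}, all $CH_0(X,i)$ are
finitely generated and $H_iK(X)=0$ for $i>0$. By \eqref{long}, the canonical
map $\rho:CH_0(X,i)\to H^c_{i+1}(X_\ar,\Z)$ is then bijective for $i\geq0$.

b) $\Rightarrow$ c): Substitute $CH_0(X,i)$ for the middle term of
\eqref{short}.

c) $\Rightarrow$ a): Put $V_i=CH_0(X,i)_\Q$. By \eqref{rational} there are
exact sequences $0\to V_{i+1}\to V_i\to V_i\to0$, so $V_{i+1}=0$ whenever
$V_i$ is finite dimensional. Since $V_0\cong\Q$, we get $V_i=0$ for all $i>0$.
\end{proof}

\section{Integral Kato homology}

\begin{proposition}\label{general}
Assume resolution of singularities and condition a) of Theorem \ref{second}.
Then for every $X$ the groups $CH_0(X,i)$ and $H_iK(X)$ are finitely
generated, and $H_iK(X)\cong H_i^K(X,\Z)$.
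\end{proposition}

\begin{proof}
We first show by induction on $d=\dim X$ that both groups are finitely
generated and that $H_iK(X)=0$ for $i>d$. By localization and the induction
hypothesis, these assertions hold for $X$ if and only if they hold for a dense
open subscheme. We can thus replace $X$ by a smooth and proper scheme
birational to $X_{\rm red}$, where they follow from Proposition
\ref{smoothproper}.

Localization also gives a niveau spectral sequence
$$E^1_{s,t}=\bigoplus_{x\in X_{(s)}}\colim_V H_{s+t}K(V)\Rightarrow
H_{s+t}K(X),$$
where $V$ runs through the non-empty open subschemes of the closure of $x$. We
have just seen that $E^1_{s,t}=0$ for $t>0$. The complex $\colim_VC(\bar V)$
is zero in degrees less than $s$, because a cycle of dimension less than $s$
disappears on shrinking $V$. Its homology in degree $s$ is
$K_s^M(k(x)\otimes_{\F_q}\bar\F_q)$ by \cite{ns,totaro}. Since coinvariants
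are right exact, $E^1_{s,t}=0$ for $t<0$, and $E^1_{s,0}$ is the term of
degree $s$ in \eqref{katocomplex}. The differentials agree as well, because
$C(\bar X)\to K(X)$ is compatible with localization. Hence
$H_iK(X)\cong E^2_{i,0}=H_i^K(X,\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
a) $\Rightarrow$ b): By Proposition \ref{general}, the required sequence is
\eqref{long}. Two out of every three of its terms are finitely generated,
hence all are. The Kato homology of a connected, smooth and proper scheme is
given by Proposition \ref{smoothproper}b).

b) $\Rightarrow$ a): For $X$ connected, smooth and proper, the sequence
reduces to isomorphisms $CH_0(X,i)\cong H_{i+1}^c(X_\ar,\Z)$ of finitely
generated groups for $i\geq0$. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
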